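\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repeatedname}{}
\newtheorem*{repeated}{\repeatedname}
\newenvironment{restate}[2]
 {\renewcommand{\repeatedname}{#1~\ref{#2}}\begin{repeated}}{\end{repeated}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CN}{C^{N}}
\newcommand{\CD}{C^{D}}
\newcommand{\HN}{H^{N}}
\newcommand{\HD}{H^{D}}
\newcommand{\hC}{\widehat C}
\newcommand{\hH}{\widehat H}
\newcommand{\hCN}{\widehat C^{N}}
\newcommand{\hHN}{\widehat H^{N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\mathbb Z[\tfrac12]}
\newcommand{\pt}{\mathrm{pt}}
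\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Degenerate distributive complexes and a splitting of the rack space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the degenerate distributive complex of every multispindle, for all weights and coefficients, is isomorphic to the normalized complex with coefficients in the augmented complex. This replaces a spectral sequence of Przytycki and Putyra with a formula. For the rack differential we lift their K\"unneth formula from homology to homotopy types: the rack space of any spindle $X$ is homotopy equivalent to $B^QX\times\Omega\Sigma^2B^QX$, where $B^QX$ is the quandle space. We also decide whether an isomorphism on normalized homology forces an isomorphism on degenerate homology. It does for finite multiquandles in characteristic zero, but this fails for twisted homology of the free quandle on two generators.
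\end{abstract}

\maketitle

\section{Introduction}

The chain complexes of rack homology \cite{FRS} and of its multiterm generalization \cite{Prz} resemble those of simplicial modules, except that their degenerate subcomplexes need not be acyclic. These subcomplexes are direct summands \cite{LN,Prz}, so that homology has a normalized and a degenerate part. For a quandle the former is the quandle homology. Przytycki and Putyra \cite{PP} studied how the degenerate part depends on the normalized one. They identified the degenerate complex with a tensor product in two cases: for one-term differentials, and for two-term differentials in which one operation is trivial. For a general multispindle they obtained a spectral sequence, and they left open whether a homomorphism that is an isomorphism on normalized homology must be one on degenerate homology.

Our first result is a formula valid for all multispindles. Write $\hC$, $\CN$ and $\CD$ for the augmented, normalized and degenerate complexes, graded by the length of words. The complex $\hC(M;X)$ is acted on by $X$, so it can itself serve as coefficients.

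\begin{restate}{Theorem}{thm:formula}
For every multispindle $X$, all weights, and every $X$-module $M$ there is a natural isomorphism of chain complexes
\[
 \CD(M;X)\cong\CN\big(\hC(M;X);X\big)[1].
\]
\end{restate}

The right hand side is the total complex of a bicomplex, whose spectral sequence is the one of \cite[Theorem~5.4]{PP}. The isomorphism is explicit. By iterating it we express the degenerate complex through the normalized one alone (Corollary~\ref{cor:iterate}). We also get a necessary and sufficient condition for an isomorphism on normalized homology to be one on degenerate homology (Corollary~\ref{cor:criterion}).

Much more is true for the rack differential. Here the full and the normalized complex are the cellular chains of the rack space $BX$ of Fenn, Rourke and Sanderson \cite{FRS} and of the quandle space $B^QX$ of Ishikawa and Tanaka \cite{IT}. Both have versions with coefficients in an $X$-set $Y$. We show that the K\"unneth formula of \cite[Theorem~7.1]{PP} reflects a product decomposition of spaces.

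\begin{restate}{Theorem}{thm:splitting}
For every spindle $X$ and every $X$-set $Y$ there is a homotopy equivalence
\[
 B(Y;X)\simeq B^Q(Y;X)\times\Omega\Sigma^2B^QX
\]
over $B^Q(Y;X)$. In particular, $BX\simeq B^QX\times\Omega\Sigma^2B^QX$.
\end{restate}

Thus the quandle space determines every homotopy invariant of the rack space. This includes its homotopy groups, where the link invariants of \cite{FRS} take values, and its cohomology ring. Covez, Farinati, Lebed and Manchon asked whether quandle cohomology determines rack cohomology as a Zinbiel algebra, or at least as an associative algebra \cite[Introduction, question~(2)]{CFLM}. We answer the associative version over a field, for cohomology of finite type, and do not address the Zinbiel version.

\begin{restate}{Corollary}{cor:ring}
Let $X$ be a spindle whose quandle cohomology over a field $k$ is finite dimensional in each degree. Then its rack cohomology algebra is the tensor product of $H^*_Q(X;k)$ and the shuffle algebra on $H^{>0}_Q(X;k)[1]$.
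\end{restate}

The closest earlier results are due to Nosaka. He split $\pi_2(BX)$ as $\pi_2(B^QX)\oplus\Z$ for finite connected quandles \cite{No1}, and recently described the rack space of a connected quandle as the homotopy fiber of a map into a double mapping cylinder \cite[Theorem~2.1]{No2}. For a finite connected quandle and a prime $p$ that does not divide the order of a point stabilizer, he compared $BX$ locally at $p$ with a James construction and showed that its mod $p$ cohomology is a shuffle algebra \cite{No2,No3}. Theorem~\ref{thm:splitting} is integral, and it needs no finiteness, connectedness or invertibility.

We finally turn to the question left open in \cite{PP}. The answer is positive for finite multiquandles in good characteristic, with any number of operations.

\begin{restate}{Theorem}{thm:finite}
Let $X$ be a finite multiquandle, and take coefficients in a field in which the order of the group generated by the translations of $X$ is invertible. For all weights there is a natural isomorphism
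\[
 \HD_n(X)\cong\bigoplus_{j=1}^{n-1}\hHN_j(X)^{\oplus\binom{n-1}{j-1}}.
\]
\end{restate}

In general the answer is negative, and the normalized groups do not determine the degenerate ones even abstractly. Below $x\vdash y=x$ and $x\dashv y=y$.

\begin{restate}{Theorem}{thm:example}
There is a homomorphism of quandles $X\to X'$ that induces an isomorphism on integral normalized homology for each of the differentials $\partial^{\vdash}-2\partial^{\star}$ and $\partial^{\vdash}-2\partial^{\star}+\partial^{\dashv}$, although in both cases $\HD_3(X)$ and $\HD_3(X')$ have different ranks.
\end{restate}

The second differential shows that it does not help to assume that the weights sum to zero. The quandles here are infinite, and we do not know whether such a homomorphism exists between finite multispindles.

\subsection*{Outline}
Section~\ref{sec:definitions} contains the definitions and the calculus of operators used in computations. The formula for the degenerate complex is proved in Section~\ref{sec:formula}, and finite multiquandles are treated in Section~\ref{sec:finite}. We introduce rack and quandle spaces in Section~\ref{sec:spaces} and split the former in Section~\ref{sec:splitting}; these two sections do not depend on the preceding two. The counterexample occupies Section~\ref{sec:example}. A technical lemma on cell structures is postponed to Appendix~\ref{sec:cells}.

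\section{Distributive homology with coefficients}\label{sec:definitions}

\begin{definition}
A \emph{multispindle} is a set $X$ with operations $\star_1,\dots,\star_r$ such that
\[
 x\star_kx=x,\qquad (x\star_jy)\star_kz=(x\star_kz)\star_j(y\star_kz)
\]
for all $j,k$. It is a \emph{multiquandle} if all \emph{translations} $x\mapsto x\star_ky$ are bijective. For $r=1$ we speak of a \emph{spindle} and a \emph{quandle}.
\end{definition}

The operations $\vdash$ and $\dashv$ can be added to any multispindle. We assume throughout that $X$ is not empty, and we fix a commutative ring $R$ and \emph{weights} $a_1,\dots,a_r\in R$.

\begin{definition}
An \emph{$X$-module} is an $R$-module $M$ with linear maps $m\mapsto m\star_kx$, not necessarily invertible, such that $(m\star_jx)\star_ky=(m\star_ky)\star_j(x\star_ky)$.
\end{definition}

Complexes of $X$-modules are graded by nonnegative integers, and a module is a complex concentrated in degree zero. The shift $M[1]$ has $M[1]_n=M_{n-1}$ and the opposite differential. For a complex of $X$-modules $M$ put $\hC(M;X)=\bigoplus_{n\geqslant0}M\otimes R\langle X^n\rangle$. The element $m\otimes x_1\cdots x_n$ has \emph{length} $n$ and degree $|m|+n$. Its boundary is
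\[
 \partial m\otimes x_1\cdots x_n+\sum_{i=1}^n\sum_{k=1}^r(-1)^{|m|+i-1}a_k\,
 (m\star_kx_i)\otimes(x_1\star_kx_i)\cdots(x_{i-1}\star_kx_i)\,x_{i+1}\cdots x_n .
\]
We abbreviate this differential to $\sum_ka_k\partial^{\star_k}$. The \emph{rack differential} of a spindle is $\partial^R=\partial^{\vdash}-\partial^{\star}$, with $\vdash$ acting on $M$ as the identity.

A word is \emph{degenerate} if two adjacent letters are equal. Such words span the \emph{degenerate complex} $\CD(M;X)$. We put
\[
 \hCN(M;X)=\hC(M;X)/\CD(M;X),\qquad \CN(M;X)=\hCN(M;X)/M,
\]
where $M$ is the subcomplex of words of length zero. Homology is denoted by $\hH$, $\HD$, $\hHN$ and $\HN$ respectively, and we omit $M$ when it is $R$ with every $\star_kx$ acting as the identity. Our degrees exceed those of \cite{PP} by one. In particular, $\hHN_n(X,\partial^R)$ is the usual quandle homology $H^Q_n(X)$.

We compute with the following operators on $\hC(M;X)$, written on the right. They are the multiterm version of the generators of the algebra used in \cite{FG,CFLM}. The operator $e_x$ appends the letter $x$ to a word, $\sigma_{k,x}$ applies $\star_kx$ to the coefficient and to all letters, and $t_x=\sum_ka_k\sigma_{k,x}$ is the \emph{compound action} of \cite{PP}. Directly from the definitions,
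\begin{gather}
 e_x\sigma_{k,y}=\sigma_{k,y}e_{x\star_ky},\qquad
 t_x\sigma_{k,y}=\sigma_{k,y}t_{x\star_ky},\qquad
 e_xt_x=t_xe_x,\label{eq:relations}\\
 \partial(ce_x)=(\partial c)e_x+(-1)^{|c|}ct_x.\label{eq:recursion}
\end{gather}
By induction on length, $\partial$ commutes with each $\sigma_{k,y}$. Applying \eqref{eq:recursion} twice we also get
\begin{equation}\label{eq:square}
 \partial(ce_xe_x)=(\partial c)e_xe_x.
\end{equation}
Hence all four complexes above are complexes of $X$-modules. By \eqref{eq:recursion}, the map $c\mapsto(-1)^{|c|}ce_x$ is a null-homotopy of $t_x$, so that $t_x$ annihilates $\hH(M;X)$ and $\hHN(M;X)$.

\section{The degenerate complex of a multispindle}\label{sec:formula}

We need three maps. The first is the splitting map of Litherland and Nelson \cite{LN},
\[
 \alpha(m\otimes x_1\cdots x_n)=m\otimes x_1(x_2-x_1)\cdots(x_n-x_{n-1}),
\]
which is the identity in lengths $0$ and $1$. For modules the next lemma is known \cite{LN,Prz,PP}. We include a proof, as we shall apply it to complexes.

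\begin{lemma}\label{lem:alpha}
The map $\alpha$ is an endomorphism of the complex of $X$-modules $\hC(M;X)$. It vanishes on $\CD(M;X)$ and is the identity modulo $\CD(M;X)$. Hence there is a natural decomposition $\hC(M;X)\cong\hCN(M;X)\oplus\CD(M;X)$.
\end{lemma}

\begin{proof}
Everything except $\partial\alpha=\alpha\partial$ can be read off the formula, and so can the identities
\[
 \alpha(be_xe_y)=\alpha(be_x)(e_y-e_x),\qquad \alpha(be_y)-\alpha(be_x)=\alpha(b)(e_y-e_x).
\]
The equality $\partial\alpha=\alpha\partial$ is clear in lengths $0$ and $1$. With $\epsilon=(-1)^{|c|}$, induction on length gives
\begin{align*}
 \partial\alpha(ce_xe_y)
 &=\alpha\big((\partial c)e_x+\epsilon ct_x\big)(e_y-e_x)-\epsilon\alpha(ce_x)(t_y-t_x)\\
 &=\alpha\big((\partial c)e_xe_y+\epsilon ct_xe_y-\epsilon ct_xe_x-\epsilon ce_xt_y+\epsilon ce_xt_x\big).
\end{align*}
The third and the fifth term cancel by \eqref{eq:relations}, and what remains is $\alpha\partial(ce_xe_y)$.
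\end{proof}

The second map is the alternating sum of degeneracies,
\[
 \delta(m\otimes x_1\cdots x_n)=\sum_{i=1}^n(-1)^{|m|+i-1}m\otimes x_1\cdots x_ix_i\cdots x_n.
\]
It raises degree by one, vanishes in length zero, and commutes with the action of $X$.

\begin{lemma}\label{lem:delta}
We have $\partial\delta+\delta\partial=0$.
\end{lemma}

\begin{proof}
Both terms vanish in length zero. With $\epsilon=(-1)^{|c|}$ we have $\delta(ce_x)=(\delta c)e_x+\epsilon ce_xe_x$. Then \eqref{eq:recursion} and \eqref{eq:square} give
\begin{align*}
 \partial\delta(ce_x)&=(\partial\delta c)e_x-\epsilon(\delta c)t_x+\epsilon(\partial c)e_xe_x,\\
 \delta\partial(ce_x)&=(\delta\partial c)e_x+\epsilon(\delta c)t_x-\epsilon(\partial c)e_xe_x.
\end{align*}
Add the two lines and use induction on length.
\end{proof}

The third map is concatenation $\mu\colon\hC(\hC(M;X);X)\to\hC(M;X)$, $c\otimes w\mapsto cw$. It is the identity in length zero and commutes with all $e_x$ and $\sigma_{k,x}$, so it is a chain map by \eqref{eq:recursion}.

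\begin{theorem}\label{thm:formula}
For every multispindle $X$, all weights, and every complex of $X$-modules $M$, the composition $\mu\delta\alpha$ induces an isomorphism of complexes of $X$-modules
\[
 \CN\big(\hC(M;X);X\big)[1]\longrightarrow\CD(M;X),\qquad
 c\otimes w\longmapsto(-1)^{|c|}\,c\;\delta\alpha(w),
\]
which is natural in $X$ and $M$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:alpha} and~\ref{lem:delta} with coefficients in $\hC(M;X)$. The composition $\delta\alpha$ kills degenerate words and words of length zero, and it anticommutes with $\partial$. Thus the map is a well defined chain map. It is clearly natural and equivariant, and its image is degenerate.

Let $\mathcal F^p\subset\CD(M;X)$ be spanned by the degenerate words whose longest nondegenerate suffix has at most $p$ letters; thus $\mathcal F^0=0$. A word in which this suffix is $w=x_1\cdots x_p$ can be written uniquely as $vx_1w$, and every word $v$ occurs. Therefore $c\otimes w\mapsto cx_1w$ is a bijection from $\hC(M;X)\otimes\CN_p(X)$ onto $\mathcal F^p/\mathcal F^{p-1}$.

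Now $\alpha(w)-w$ is a combination of degenerate words of length $p$. Doubling the first letter of such a word gives a word whose last $p$ letters contain a repetition. So does doubling any other letter of any word of length $p$. Hence
\[
 c\;\delta\alpha(w)\equiv cx_1w\pmod{\mathcal F^{p-1}}.
\]
Our map is thus filtered by $p$ and bijective on the associated graded modules. The filtration is finite in each degree, which finishes the proof.
\end{proof}

The filtration $\mathcal F^p$ is, up to reindexing, that of \cite[Section~5]{PP}. The proof identifies it with the filtration of the source by the length of $w$. So the spectral sequence of \cite{PP}, which in our grading reads $\HN_p(\hH_q(M;X);X)\Rightarrow\HD_{p+q+1}(M;X)$, comes from a bicomplex.

Write $F(N)=\CN(N;X)[1]$ for a complex of $X$-modules $N$. This functor is exact. The filtration of $F(N)$ by length has quotients that are sums of copies of $N[p+1]$ with $p\geqslant1$. Consequently,
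\begin{equation}\label{eq:connectivity}
 H_i(N)=0\text{ for }i<n\quad\Longrightarrow\quad H_i(F(N))=0\text{ for }i<n+2,
\end{equation}
and $F$ preserves quasi-isomorphisms.

\begin{corollary}\label{cor:iterate}
There is a natural isomorphism
\[
 \CD(M;X)\cong\bigoplus_{s\geqslant1}F^s\big(\hCN(M;X)\big).
\]
In particular, for a given $X$ the degenerate homology depends only on the quasi-isomorphism class of $\hCN(M;X)$ as a complex of $X$-modules.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:alpha} and Theorem~\ref{thm:formula} we have $\CD\cong F(\hC)\cong F(\hCN)\oplus F(\CD)$. Substitute this repeatedly into itself. The remainder $F^s(\CD)$ vanishes in degrees below $2s$.
\end{proof}

Given a homomorphism $\varphi\colon X\to X'$, we regard $X'$-modules as $X$-modules through $\varphi$. By the five lemma, $\varphi$ induces an isomorphism on $\HN(M;-)$ if and only if it does so on $\hHN(M;-)$.

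\begin{corollary}\label{cor:criterion}
Suppose that $\varphi$ induces an isomorphism $\HN(M;X)\to\HN(M;X')$, and put $N=\hC(M;X')$. Then $\HD(M;X)\to\HD(M;X')$ is an isomorphism if and only if $\HN(N;X)\to\HN(N;X')$ is one.
\end{corollary}

\begin{proof}
Let $K$ be the cone of the induced map $\psi\colon\hC(M;X)\to N$. By Theorem~\ref{thm:formula}, the map of degenerate complexes is the composition
\[
 F\big(\hC(M;X)\big)\xrightarrow{\ F(\psi)\ }\CN(N;X)[1]\xrightarrow{\ \varphi_*\ }\CN(N;X')[1].
\]
By the assumption and Lemma~\ref{lem:alpha}, the cone of this composition has the same homology as $K$. If the composition is a quasi-isomorphism, then $K$ is acyclic, so $F(\psi)$ is a quasi-isomorphism, and so is $\varphi_*$. Conversely, if $\varphi_*$ is a quasi-isomorphism, then $H(K)\cong H(F(K))$, and $K$ is acyclic by \eqref{eq:connectivity} and induction on degree.
\end{proof}

\begin{remark}
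The sufficient condition in \cite[Theorem~5.8]{PP} asks for an isomorphism with coefficients in every module on which the compound action vanishes. Read literally, this includes $R$ with all operations acting by zero, which forces $\varphi$ to be bijective. The proof given there uses only the modules $\hH_q(M;X')$, and Corollary~\ref{cor:criterion} is the sharp form of that inductive argument.
\end{remark}

\section{Degenerate homology of finite multiquandles}\label{sec:finite}

When the action is semisimple, the degenerate groups can be computed from the normalized groups, with no reference to their module structure. The first half of the proof below extends the computation of rational rack homology by Etingof and Gra\~na \cite{EG}.

\begin{theorem}\label{thm:finite}
Let $X$ be a finite multiquandle, $\Gamma$ the permutation group generated by its translations, and $R$ a field in which $|\Gamma|$ is invertible. For all weights there is an isomorphism
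\[
 \HD_n(X)\cong\bigoplus_{j=1}^{n-1}\hHN_j(X)^{\oplus\binom{n-1}{j-1}},
\]
natural for homomorphisms of such multiquandles. In particular, such a homomorphism induces an isomorphism on $\HD$ whenever it induces one on $\HN$.
\end{theorem}

\begin{proof}
Write $V=R\langle X\rangle$ and $\hC=\hC(X)$, so that $\hC_n=V^{\otimes n}$. For an $R\Gamma$-module $N$ put $\overline N=N/\sum_xNt_x$, which is a quotient module by \eqref{eq:relations}. The functors $N\mapsto\overline N$ and $N\mapsto\overline{N\otimes V}$ are additive, hence exact by Maschke's theorem. Since every $t_x$ annihilates $\hH(X)$, the projection $\hC\to\overline{\hC}$ is a quasi-isomorphism. By \eqref{eq:recursion}, the complex $\overline{\hC}$ is the direct sum of $\overline R$ and of a shifted copy of $\overline{\hC\otimes V}$ with differential $\partial\otimes\id$.

Define $Q_0=\overline R$ and $Q_n=\overline{Q_{n-1}\otimes V}$. Explicitly,
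\[
 Q_n=V^{\otimes n}/U_n,\qquad
 U_n=\sum_{i=0}^n\sum_{x\in X}(V^{\otimes i}t_x)\otimes V^{\otimes(n-i)}.
\]
All boundaries lie in $U_n$, so the projection $\rho\colon\hC\to Q$ is a chain map for the zero differential on $Q$. It factors through $\overline{\hC}$, where it is the identity in degree zero and $\overline{\rho\otimes\id}$ in positive degrees. By exactness and induction on $n$, it induces isomorphisms $\hH_n(X)\cong Q_n$.

Deleting a letter and doubling a letter are $\Gamma$-equivariant operations. Each affects only one of the two tensor factors of a summand of $U_n$, so both descend to $Q$. They make $n\mapsto Q_{n+1}$ a simplicial vector space. Let $Q^D_n\subset Q_n$ be the span of the images of the degeneracies. The Dold--Kan decomposition \cite[Section~III.2]{GJ} is a natural isomorphism
\[
 Q^D_n\cong\bigoplus_{j=1}^{n-1}(Q_j/Q_j^D)^{\oplus\binom{n-1}{j-1}}.
\]
The map $\alpha$ is a linear combination of simplicial operators, so it acts on $Q_n$ as well. It kills $Q_n^D$ and is the identity modulo $Q^D_n$, so its kernel is $Q^D_n$. Its kernel on $\hH_n(X)$ is $\HD_n(X)$ by Lemma~\ref{lem:alpha}. Hence $\rho$ identifies $\HD_n(X)$ with $Q_n^D$ and $\hHN_n(X)$ with $Q_n/Q_n^D$.
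\end{proof}

\section{Rack and quandle spaces}\label{sec:spaces}

From now on $(X,\star)$ is a spindle. We work with compactly generated spaces and write $S^1=\mathbb R/\Z$. Let $S$ be the monoid generated by $X$ subject to the relations $xy=y(x\star y)$. An \emph{$X$-set} is a right $S$-set, whose action we denote by $\star$ as well. Examples are the point, $X$, and $S$ itself.

For an $X$-set $Y$ consider the disjoint union of cubes $\bigsqcup_nY\times X^n\times[0,1]^n$. We write its points as words $(y;x_1^{t_1}\cdots x_n^{t_n})$ and subject them to the following moves.
\begin{itemize}
\item[(M0)] Erase a letter $x^0$.
\item[(M1)] Erase a letter $x^1$ and apply $\star x$ to all labels to its left, including $y$.
\item[(M2)] If $s+t\leqslant1$, replace $x^sx^t$ with $x^{s+t}$.
\item[(M3)] If $s+t\geqslant1$, replace $x^sx^t$ with $x^{s+t-1}$ and apply $\star x$ to all labels to its left, including $y$.
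\end{itemize}

\begin{definition}
The \emph{rack space} $B(Y;X)$ is the quotient by (M0) and (M1). The \emph{quandle space} $B^Q(Y;X)$ is the quotient by all four moves. When $Y$ is a point we write $BX$ and $B^QX$.
\end{definition}

In the presence of the first two moves, the last two say that a point of a cube with $x_i=x_{i+1}$ depends on $t_i$ and $t_{i+1}$ only through their sum. This is the definition in \cite[Section~6.1]{IT}. By Lemma~\ref{lem:cells} both spaces are CW complexes, and the quotient map $B(Y;X)\to B^Q(Y;X)$ induces on cellular chains the projection from $\hC(\Z Y;X,\partial^R)$ to $\hCN(\Z Y;X,\partial^R)$.

We shall use two standard facts from homotopy theory.
\begin{itemize}
\item[(H1)] \cite[Lemma~IV.5.7]{GJ} Let $E$ be a functor from a small category $I$ to spaces that takes all morphisms to weak equivalences. Then for each object $i$ the space $E(i)$ maps by a weak equivalence to the homotopy fiber of $\operatorname{hocolim}E\to BI$ over $i$.
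\item[(H2)] (The cube theorem \cite{Ma,Pu}) Consider a map from a diagram $A_1\leftarrow A_0\to A_2$ to a diagram $A'_1\leftarrow A'_0\to A'_2$ in which both squares are homotopy cartesian. Let $A$ and $A'$ be the double mapping cylinders. Then the square formed by $A_1\to A$ and $A'_1\to A'$ is homotopy cartesian.
\end{itemize}

\begin{lemma}\label{lem:base}
For every $X$-set $Y$ the following square is homotopy cartesian:
\[
\begin{CD}
 B(Y;X)@>>>BX\\
 @VVV @VVV\\
 B^Q(Y;X)@>>>B^QX.
\end{CD}
\]
\end{lemma}

If $X$ is a quandle acting on $Y$ by bijections, both rows are coverings with fiber $Y$ and the lemma is clear. The general case needs an argument.

\begin{proof}
Let $E$ be either $B(S;X)$ or $B^Q(S;X)$. The monoid $S$ acts on $E$ from the left through the first label, and the set of cells of $E$ is a free $S$-set. The quotient $Y\times_SE$ is $B(Y;X)$ or $B^Q(Y;X)$ respectively. Let $Y\times^h_SE$ be the two-sided bar construction, that is, the homotopy colimit of $E$ over the translation category of $Y$. Since $Y\times_S^hS\simeq Y$, induction over skeleta shows that $Y\times^h_SE\to Y\times_SE$ is a weak equivalence.

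For $x\in X$ and $t\in[0,1]$ the formula $[s;w]\mapsto[s;(x\star s)^tw]$ is compatible with all moves. It is the identity for $t=0$. For $t=1$ it is left multiplication by $x$, because $s(x\star s)=xs$ in $S$; compare \cite{Cl}. Thus $S$ acts on $E$ by homotopy equivalences. By (H1), the homotopy fiber of $Y\times^h_SE\to Y\times_S^h\pt$ over any vertex is $E$, whatever $Y$ is. Hence in the diagram
\[
\begin{CD}
 Y\times^h_SB(S;X)@>>>Y\times^h_SB^Q(S;X)@>>>Y\times^h_S\pt\\
 @VVV @VVV @VVV\\
 \pt\times^h_SB(S;X)@>>>\pt\times^h_SB^Q(S;X)@>>>\pt\times^h_S\pt
\end{CD}
\]
the right square and the outer rectangle are homotopy cartesian. Therefore so is the left square.
\end{proof}

Put $P=B(X;X)$ and $P^Q=B^Q(X;X)$, and write $\pr$ for the maps $P\to BX$ and $P^Q\to B^QX$ that forget the first label. The formula
\[
 \lambda([x;w],t)=[x^tw]
\]
is compatible with the moves, and it gives $\pr[x;w]$ both for $t=0$ and for $t=1$. It therefore defines maps $\lambda\colon P\times S^1\to BX$ and $\lambda\colon P^Q\times S^1\to B^QX$. The first of them is due to Fenn, Rourke and Sanderson \cite{FRS}.

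The space $P^Q$ has an additional structure: the circle acts on it by
\[
 t\cdot[x;w]=[x;x^tw],\qquad t\in[0,1].
\]
This is a group action because of (M2), (M3) and $x\star x=x$. Notice that $\lambda(p,t)=\pr(t\cdot p)$. The total exponent $\ell[x;x_1^{t_1}\cdots x_n^{t_n}]=t_1+\dots+t_n$ is a well defined equivariant map $P^Q\to S^1$. With $P_0=\ell^{-1}(0)$ we obtain a homeomorphism
\begin{equation}\label{eq:product}
 P_0\times S^1\longrightarrow P^Q,\qquad(p,t)\longmapsto t\cdot p,
\end{equation}
whose inverse sends $p$ to $\big((-\ell(p))\cdot p,\ell(p)\big)$. In particular, $P_0$ is homeomorphic to the orbit space $\overline P=P^Q/S^1$. By Lemma~\ref{lem:cells}, the latter is a CW complex with one cell for each $(x;x_1\cdots x_n)$ such that $xx_1\cdots x_n$ is nondegenerate.

Consider now the spaces
\[
 T=BX\cup_\lambda(P\times D^2),\qquad
 T^Q=B^QX\cup_\lambda(P^Q\times D^2),\qquad
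 T_0=B^QX\cup_\lambda(P_0\times D^2)\subset T^Q.
\]

\begin{lemma}\label{lem:contractible}
The spaces $T$ and $T_0$ are contractible.
\end{lemma}

\begin{proof}
Each is the double mapping cylinder of a pair of cellular maps $A_1\xleftarrow{f}A_0\xrightarrow{g}A_2$, where $A_1$ has a single vertex. For $T$ this is $BX\leftarrow P\times S^1\to P$. For $T_0$, by \eqref{eq:product}, it is
\begin{equation}\label{eq:Tzero}
 B^QX\xleftarrow{\ \pr\ }P^Q\longrightarrow\overline P.
\end{equation}
We divide the cells of $A_0$ into two kinds. In $P\times S^1$, a cell is of the first kind if its factor in $S^1$ is the vertex, and of the second kind if it is the edge. In $P^Q$, a cell $(x;x_1\cdots x_n)$ is of the second kind if $n\geqslant1$ and $x=x_1$, and of the first kind otherwise. In both cases the following holds, up to the order of coordinates in cubes.
\begin{itemize}
\item Composition with $g$ takes the characteristic maps of the cells of the first kind bijectively to those of all cells of $A_2$.
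\item Composition with $f$ takes the characteristic maps of the cells of the second kind bijectively to those of the cells of $A_1$ of positive dimension. The map $g$ sends each cell of the second kind into a skeleton of lower dimension.
\end{itemize}
Now build the double mapping cylinder starting from the vertex of $A_1$. For $n=0,1,2,\dots$ first adjoin $f(c)$ and $c\times(0,1)$ for all $n$-cells $c$ of the second kind. Then adjoin $g(c)$ and $c\times(0,1)$ for all $n$-cells $c$ of the first kind. Each step attaches copies of $I^n\times I$ along the union of $\partial I^n\times I$ and one end, which is a deformation retract of $I^n\times I$. So no step changes the homotopy type, and the resulting CW complex is contractible.
\end{proof}

For a connected quandle, the contractibility of $T$ is a counterpart of Nosaka's description of $BX$ as a homotopy fiber \cite[Theorem~2.1]{No2}. Spaces of this shape go back to Brand's classifying spaces for branched coverings \cite{Br}. What makes the next section work is the contractibility of $T_0$.

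\section{A splitting of the rack space}\label{sec:splitting}

\begin{theorem}\label{thm:splitting}
For every spindle $X$ and every $X$-set $Y$ there is a homotopy equivalence
\[
 B(Y;X)\simeq B^Q(Y;X)\times\Omega\Sigma^2B^QX
\]
under which the quotient map to $B^Q(Y;X)$ corresponds to the projection. In particular, $BX\simeq B^QX\times\Omega\Sigma^2B^QX$.
\end{theorem}

\begin{proof}
The spaces $T$ and $T^Q$ are the double mapping cylinders of the rows of the diagram
\[
\begin{CD}
 BX@<\lambda<<P\times S^1@>>>P\\
 @VVV @VVV @VVV\\
 B^QX@<\lambda<<P^Q\times S^1@>>>P^Q.
\end{CD}
\]
The right square is clearly homotopy cartesian. For the left one it suffices to compare vertical homotopy fibers over one point in each component of $P^Q\times S^1$, and we can choose these points in $P^Q\times\{0\}$. There $\lambda$ equals $\pr$, so the left square is homotopy cartesian by Lemma~\ref{lem:base} with $Y=X$. By (H2), the square
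\[
\begin{CD}
 BX@>>>T\\
 @VVV @VVV\\
 B^QX@>>>T^Q
\end{CD}
\]
is homotopy cartesian. Since $T$ is contractible, $BX$ is the homotopy fiber of the inclusion $B^QX\to T^Q$.

By \eqref{eq:product}, the inclusion $P_0\subset P^Q$ is a cofibration, hence so is $T_0\subset T^Q$. As $T_0$ is contractible, $T^Q\to T^Q/T_0$ is a homotopy equivalence. Its restriction to $B^QX\subset T_0$ is constant. The homotopy fiber of a constant map is a product, so that
\[
 BX\simeq B^QX\times\Omega(T^Q/T_0)
\]
over $B^QX$. It remains to identify $T^Q/T_0$. From the definitions and \eqref{eq:product} we have
\[
 T^Q/T_0\cong(P^Q/P_0)\wedge S^2\cong(P_0)_+\wedge S^1\wedge S^2,\qquad
 T_0/B^QX\cong(P_0)_+\wedge S^2.
\]
Using once more that $T_0$ is contractible, we get $T_0/B^QX\simeq\Sigma B^QX$. Hence $T^Q/T_0\simeq\Sigma^2B^QX$.

This proves the theorem when $Y$ is a point. The general case follows by taking the homotopy pullback along $B^Q(Y;X)\to B^QX$ and applying Lemma~\ref{lem:base}. All spaces involved have the homotopy type of CW complexes, so weak equivalences between them are homotopy equivalences.
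\end{proof}

Over a field, the Bott--Samelson theorem \cite{BS} identifies $H_*(\Omega\Sigma K)$, for a connected CW complex $K$, with the tensor algebra on $\widetilde H_*(K)$. With $K=\Sigma B^QX$ this recovers the K\"unneth formula of \cite{PP} over a field and for permutation modules, in its iterated form. Now we also see the products. Below, the \emph{shuffle algebra} on a graded vector space $W$ of finite type is the graded dual of the tensor Hopf algebra with primitive generators $W^*$, and $[1]$ raises degrees by one.

\begin{corollary}\label{cor:ring}
Let $k$ be a field and $X$ a spindle with $H^n_Q(X;k)$ finite dimensional for each $n$. There is an isomorphism of graded algebras
\[
 H^*(BX;k)\cong H^*_Q(X;k)\otimes\operatorname{Sh}\big(H_Q^{>0}(X;k)[1]\big).
\]
\end{corollary}

\begin{proof}
The reduced homology classes of the suspension $K=\Sigma B^QX$ are primitive, and so are their images in $H_*(\Omega\Sigma K;k)$. Hence $H^*(\Omega\Sigma K;k)$ is the shuffle algebra on $\widetilde H^*(K;k)$. Apply Theorem~\ref{thm:splitting} and the K\"unneth theorem.
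\end{proof}

The cup product of $BX$ is the product studied in \cite{Cl,CFLM}, so this is the answer announced in the introduction. We also record the consequence for homotopy groups. Let $\mathcal O$ be the set of \emph{orbits} of $X$, that is, the classes of the equivalence relation generated by $x\sim x\star y$.

\begin{corollary}
For every spindle $X$ and $n\geqslant2$ we have $\pi_n(BX)\cong\pi_n(B^QX)\oplus\pi_{n+1}(\Sigma^2B^QX)$. In particular,
\[
 \pi_2(BX)\cong\pi_2(B^QX)\oplus\Z^{\oplus\mathcal O},\qquad
 \pi_3(BX)\cong\pi_3(B^QX)\oplus H_2^Q(X;\Z)\oplus(\Z/2)^{\oplus\mathcal O}.
\]
\end{corollary}

\begin{proof}
Only the last two formulas need a proof. The space $Z=\Sigma^2B^QX$ is $2$-connected, and $\pi_3(Z)\cong H_1^Q(X;\Z)\cong\Z^{\oplus\mathcal O}$. Whitehead's exact sequence \cite{Wh} ends with
\[
 \pi_3(Z)\otimes\Z/2\longrightarrow\pi_4(Z)\longrightarrow H_4(Z)\longrightarrow0,
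\]
where the first map is composition with the suspended Hopf map. For each orbit, the total exponent of the letters from that orbit is a map $B^QX\to S^1$. The double suspensions of these maps give a homomorphism $\pi_4(Z)\to\bigoplus_{\mathcal O}\pi_4(S^3)$, which is left inverse to the first map of the sequence.
\end{proof}

\section{Degenerate twisted homology of a free quandle}\label{sec:example}

In this section $R=\Z$. Let $G$ be the free group on $a$ and $b$, and let $X\subset G$ be the set of conjugates of $a$ and $b$, with $x\star y=y^{-1}xy$. This is the free quandle on two generators. The group $G$ is an $X$-set under right multiplication.

The quandle homology of free quandles was computed in \cite{FGG}. We need it with local coefficients, and Lemma~\ref{lem:contractible} gives a short proof.

\begin{lemma}\label{lem:free}
The space $E=B^Q(G;X)$ is contractible. Hence $\hCN(\Z G;X,\partial^R)$ is a free resolution of $\Z$ over $\Z G$.
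\end{lemma}

\begin{proof}
The group $G$ acts freely on the cells of $E$ from the left, with quotient $B^QX$. The centralizers of $a$ and $b$ are $\langle a\rangle$ and $\langle b\rangle$. Therefore $P^Q$ is the disjoint union of $P_a=\langle a\rangle\backslash E$ and $P_b=\langle b\rangle\backslash E$.

Let $\Theta$ be the Bass--Serre tree of $G=\langle a\rangle*\langle b\rangle$. Then $\Theta\times_GE$ is the double mapping cylinder of $P_a\leftarrow E\to P_b$. Its projection to $B^QX$ is a bundle with contractible fiber $\Theta$, and it restricts to $\pr$ on the two ends. Substituting this into \eqref{eq:Tzero}, we see that $T_0$ is homotopy equivalent to the double mapping cylinder of
\[
 P_a/S^1\longleftarrow E\longrightarrow P_b/S^1.
\]
Let $\deg\colon G\to\Z$ be the exponent sum. The function $[g;x_1^{t_1}\cdots x_n^{t_n}]\mapsto\deg g+\sum t_i$ on $E$ lifts $\ell$, and it grows by one under the action of $a$. So the covering $E\to P_a$ is the pullback of $\mathbb R\to S^1$ along $\ell$. By \eqref{eq:product} we get $E\cong(P_a/S^1)\times\mathbb R$, and likewise for $b$. Both maps displayed above are thus homotopy equivalences, and $E\simeq T_0$ is contractible.
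\end{proof}

The endomorphism of $G$ given by $a\mapsto a$ and $b\mapsto b^{-1}ab$ restricts to an endomorphism $\varphi$ of the quandle $X$. Let $X'$ be the colimit of $X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots$, and let $\psi\colon X\to X'$ be the map from the first term. We use the twisted differential $\partial^{\vdash}-2\partial^{\star}$, of the type introduced in \cite{CES}. As is visible in \cite[Remark~7.3]{PP}, its degenerate homology involves the untwisted quandle homology. The map $\psi$ is chosen to change the latter while preserving the twisted normalized homology.

\begin{theorem}\label{thm:example}
For each of the following two differentials, $\psi$ induces an isomorphism $\HN(X)\cong\HN(X')$.
\begin{enumerate}
\item For $\partial^{\vdash}-2\partial^{\star}$ and every $s\geqslant1$ we have
\[
 \HD_{2s+1}(X)\cong\Zh^{\oplus2^s},\qquad\HD_{2s+1}(X')\cong\Zh.
\]
\item For $\partial^{\vdash}-2\partial^{\star}+\partial^{\dashv}$ the groups $\HD_3(X)$ and $\HD_3(X')$ have ranks $4$ and $3$.
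\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:free}, $H_n^Q(X)=0$ for $n>1$, and $H_1^Q(X)$ is free on $a$ and $b$. The map $\varphi$ sends both generators to $a$. Homology commutes with sequential colimits, so $H_1^Q(X')\cong\Z$ and $H_n^Q(X')=0$ for $n>1$.

(1) The compound action vanishes on $\hHN(X)$, and $\vdash$ acts as the identity. Hence $2$ is invertible on $\hHN(X)$, and every $\star x$ acts as $\frac12$. We may therefore invert $2$ in the chain complex, which then becomes $L\otimes_{\Z G}\hCN(\Z G;X,\partial^R)$, where $L$ is $\Zh$ with $a$ and $b$ acting by $2$. By Lemma~\ref{lem:free}, its homology is that of the standard complex
\[
 L\,(a)\oplus L\,(b)\longrightarrow L,\qquad(a),(b)\longmapsto-1.
\]
So $\hHN(X)$ is concentrated in degree one, where it is a module $N\cong\Zh$ generated by $(b)-(a)$. The boundary of the word $ab$ is $2(a\star b)-(a)-(b)$. Consequently,
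\[
 \varphi_*\big((b)-(a)\big)=(a\star b)-(a)=\tfrac12\big((b)-(a)\big).
\]
Thus $\varphi$ induces an isomorphism on $\hHN$. Passing to the colimit, so does $\psi$, and the same follows for $\HN$.

Let $W$ be $X$ or $X'$, and let $h\in\{2,1\}$ be the rank of $H_1^Q(W)$. The complex of $W$-modules $\hCN(W)$ has homology in one degree only, so it is quasi-isomorphic to $N[1]$, with every $\star x$ acting on $N$ as $\frac12$. This factor cancels the weight $2$, so that
\[
 \CN(N;W)=N\otimes\CN(W,\partial^R).
\]
The homology of this complex is $N^{\oplus h}$ in degree one, with the same action. Hence $F(N)$ is quasi-isomorphic to $N^{\oplus h}[2]$, and $F^s(N[1])$ to $N^{\oplus h^s}[2s+1]$. Now apply Corollary~\ref{cor:iterate}.

(2) The differential $\partial^{\dashv}$ is zero on $\CN(W)$: its first two faces cancel, and the others give degenerate words. So $\HN(W)$ is the same as in (1), and $\psi$ is an isomorphism on it. It is concentrated in degree one, where the sum of coefficients gives an exact sequence of $W$-modules
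\[
 0\longrightarrow N\longrightarrow\HN_1(W)\longrightarrow\Z\longrightarrow0.
\]
Write $H$ for the middle term, which has rank $2$. The operation $\dashv$ acts on $N$ by zero, so $\HN_1(N;W)\cong N^{\oplus h}$ as before. The weights now sum to zero, so $\hCN(W)=\Z\oplus\CN(W)$ is quasi-isomorphic to $\Z\oplus H[1]$. The summands with $s\geqslant2$ in Corollary~\ref{cor:iterate} start in degree four, whence
\[
 \HD_3(W)\cong\HN_2(W)\oplus\HN_1(H;W)=\HN_1(H;W).
\]
Since $\HN_2(W)=0$, the long exact sequence of coefficients ends with
\[
 0\longrightarrow\HN_1(N;W)\longrightarrow\HN_1(H;W)\longrightarrow\HN_1(W)\longrightarrow0.
\]
The rank of $\HD_3(W)$ is therefore $h+2$.
\end{proof}

\appendix
\section{Reduced words}\label{sec:cells}

For quandles the cell structure of the quandle space is described in \cite{IT}. We verify it for all spindles and $X$-sets, together with that of $\overline P$. The latter is the quotient of $P^Q$ by one more move:
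\begin{itemize}
\item[(M4)] If $x_1=y$, erase the first letter of $(y;x_1^{t_1}\cdots x_n^{t_n})$.
\end{itemize}

\begin{lemma}\label{lem:cells}
Each of $B(Y;X)$, $B^Q(Y;X)$ and $\overline P$ is a CW complex. Its cells are the cubes $(y;x_1\cdots x_n)$ with, respectively, no condition, $x_1\cdots x_n$ nondegenerate, and $yx_1\cdots x_n$ nondegenerate. Every other $n$-cube is mapped into the $(n-1)$-skeleton.
\end{lemma}

\begin{proof}
Fix one of the three sets of moves, and call a word \emph{reduced} if none of them applies to it. The reduced words are exactly the interior points of the cubes listed in the statement. We first show that each equivalence class contains exactly one reduced word. Every move shortens a word. By Newman's lemma \cite{Ne}, it is therefore enough to check that the results of two moves applied to the same word have a common further reduction.

Suppose that the two moves involve different letters. Applying $\star x$ preserves equalities between labels, so each move can still be performed after the other. The two results agree, because $(u\star z)\star x=(u\star x)\star(z\star x)$ for $u$ in $X$ or in $Y$.

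Suppose that the two moves share a letter. Then all letters involved form a block $x^{t_i}\cdots x^{t_j}$ with a common label; let $\tau$ be its total exponent. We continue to perform moves inside this block. They do not change its label, since $x\star x=x$. If (M4) is one of the two moves, the block is initial and $x=y$; then we can erase it entirely, and $y$ stays unchanged. Otherwise we use (M0)--(M3), each of which preserves the sum of the total exponent and the number of times $\star x$ has been applied on the left. In whatever order we proceed, we end with $x^{\tau-\lfloor\tau\rfloor}$, erased if the exponent is zero, and with $\star x$ applied $\lfloor\tau\rfloor$ times on the left. This proves uniqueness.

We now construct by induction the skeleta $Z^n$ of a CW complex $Z$ whose points are the reduced words, in such a way that reduction is a continuous map from each cube of dimension at most $n$ to $Z^n$. On a closed face of an $n$-cube, reduction is (M0) or (M1) followed by reduction on an $(n-1)$-cube. It is thus continuous on the whole boundary, and we use it to attach the listed $n$-cubes to $Z^{n-1}$. Any other $n$-cube is a union of at most two closed sets, on each of which one of (M2)--(M4) is a continuous map to an $(n-1)$-cube. So reduction is continuous there too, with values in $Z^{n-1}$.

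Reduction induces a continuous bijection from the quotient space to $Z$. Its inverse is continuous on each closed cell, hence continuous.
\end{proof}

\end{document}
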